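\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\dv}{\Delta v}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\hM}{\widehat M}
\newcommand{\tnu}{\widetilde\nu}

\begin{document}

\title[Uniform convergence of a semi-Lagrangian scheme for the ES-BGK model]{Convergence of a semi-Lagrangian scheme for the ellipsoidal BGK model, uniformly in the Knudsen number}
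\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known error estimates for the semi-Lagrangian scheme of Russo and Yun for the ellipsoidal BGK model blow up as the Knudsen number $\kappa$ tends to zero. We prove a weighted $L^\infty$ error estimate that is uniform in $0<\kappa\le1$ and holds as long as the limiting Euler flow is smooth. The initial datum is smooth, but may be large and far from equilibrium. No relation between $\dt$, $\dx$ and $\kappa$ is imposed, and the relaxation parameter may be any $\nu\in[-1/2,1)$. For linear interpolation we show that the order of the estimate is optimal, and that the restriction on the final time cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The ellipsoidal BGK model (ES-BGK model) of Holway \cite{Holway} modifies the relaxation operator of \cite{BGK} so as to make the Prandtl number adjustable. With a fixed collision frequency, its Cauchy problem is
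\begin{equation}\label{ES}
\partial_tf+v\cdot\nabla_xf=\frac{A_\nu}{\kappa}\big(\cM_\nu(f)-f\big),\qquad f|_{t=0}=f_0,\qquad A_\nu=\frac1{1-\nu}.
\end{equation}
Here $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\le3$, $v\in\mathbb R^3$, and only the first $d$ components of $v$ enter the transport term. The parameter $\kappa$ is the Knudsen number, and
\[
\cM_\nu(f)=\frac{\rho}{\sqrt{\det(2\pi\cT_\nu)}}\exp\Big(-\frac12(v-U)^\top\cT_\nu^{-1}(v-U)\Big),\qquad \cT_\nu=(1-\nu)T\,Id+\nu\Theta,
\]
where
\[
\rho=\int f\,dv,\quad \rho U=\int vf\,dv,\quad \rho\Theta=\int(v-U)\otimes(v-U)f\,dv,\quad 3T=\operatorname{tr}\Theta .
\]
We allow $-1/2\le\nu<1$. The value $\nu=0$ gives the BGK model, and the endpoint $\nu=-1/2$ gives the Prandtl number $2/3$ of a monatomic gas. The $H$-theorem holds in this range \cite{ALPP}. As $\kappa\to0$, the fields $(\rho,U,T)$ formally solve the compressible Euler equations.

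\subsection{The semi-Lagrangian scheme}
Russo and Yun \cite{RY} discretized \eqref{ES} by linear interpolation along characteristics and an implicit Euler step for the relaxation. As in \cite{CP,FJ}, the implicit step can be solved explicitly. For $d=1$ and $-1/2<\nu<1$ they obtained, at a final time $T^f$,
\begin{equation}\label{old}
\|f^{N}-f(T^f)\|_{L^\infty_q}\le C(\kappa)\Big\{\dx^2+\dv+\dt+\frac{\dx^2}{\dt}\Big\}.
\end{equation}
This improved the $L^1$ estimate of \cite{RSY} for the BGK model. Similar estimates have since been proved for the polyatomic model \cite{BCRY} and for an Eulerian scheme for the Vlasov--Poisson--BGK system \cite{CPY}. All these constants depend on $\kappa$, and the stability bounds behind them grow exponentially in $1/\kappa$. They therefore give no information in the stiff regime, for which the scheme was designed. Whether this is inherent is left open in \cite[Remark 3.3]{RY}.

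For small $\kappa$, schemes of this type are known to be consistent with the fluid equations; see \cite{FJ} and the recent work \cite{WASK}. Error bounds independent of the relaxation time are known for a $2\times2$ relaxation system \cite{FR}, and for implicit-explicit methods applied to linear relaxation systems \cite{HS1,HS2,MHY}. Hu and Shu \cite{HS1} conjecture such bounds for kinetic equations. We know of no earlier one for the nonlinear BGK or ES-BGK model.

\subsection{Uniform $L^\infty$ convergence theory}
Suppose that the Euler flow issued from the moments of $f_0$ is smooth on $[0,T^f]$. For interpolation of odd degree $p$ and every $m$, we prove in Theorem \ref{main} that
\begin{equation}\label{new}
\|f^n-f(t_n)\|_{L^\infty_q}\le C\Big\{\frac{\dt}{t_n}+\dx^p+\dv^m+\frac{e^{-c/\dv^2}}{\kappa+\dt}\Big\},\qquad 0<t_n\le T^f,
\end{equation}
with $C$ and $c$ independent of $\kappa\in(0,1]$. The scheme of \cite{RY} is the case $p=1$. Besides being uniform, the estimate has no term $\dx^2/\dt$, has arbitrary order in $\dv$, and covers $\nu=-1/2$ and $d\le3$. In exchange we assume more smoothness of $f_0$ than \cite{RY}. The factor $1/t_n$ is due to the initial layer, and is absent from the error in mass, momentum and energy. Theorem \ref{sharp} shows that, for $p=1$, the first, second and last terms in \eqref{new} are all needed, as is a restriction on $T^f$.

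There are three steps in the proof. The linearized relaxation is a contraction in $L^2(1/M)$, where $M$ is the local Maxwellian, but transport is unbounded in that space. We use instead the weight $1/(M+\eps^2\jv^{-8})$ with $\eps=\kappa+\dt$. The loss in the transport step is then small enough to be absorbed by the dissipation (Lemma \ref{linear}). Next, the nonlinear terms have size $1/\eps$, and a change of unknown removes the singular ones (Proposition \ref{stab}). Finally, the local error is not small in the initial layer. We therefore compare the scheme with a sequence that has the exact transport term and the discrete relaxation (Section \ref{sec:cons}). The same argument, applied to the Euler flow, yields the uniform regularity of $f$ that we need. In particular it provides, for smooth periodic data, the bounds on $U$, $T$ and $1/T$ that are assumed in the recent conditional Euler limit of Alves \cite{Alves}.

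Several ingredients are adapted from earlier work. Combining Gaussian and polynomial velocity weights goes back to Caflisch \cite{Caf}; see also \cite{GMM}. Our change of unknown is a discrete form of the decomposition about the local Maxwellian in \cite{LYY}, and the energy method is in the spirit of \cite{Yong}. The removal of the factor $1/\dt$ rests on an observation of Charles, Despr\'es and Mehrenberger \cite{CDM} for the Vlasov--Poisson system. The weighted bound on $\cM_\nu(f)$ at $\nu=-1/2$ is due to Jeong and Park \cite{JP}. The counterexample for large times uses arguments of Dafermos \cite{Daf} and Sideris \cite{Sid}.

\subsection{Notation}
\begin{itemize}
\item We put $\jv=1+|v|$ and $H^k=H^k(\mathbb T^d)$, and
\[
\|g\|_{L^\infty_q}=\sup_{x,v}\jv^q|g|,\qquad \|g\|_{k,r}=\sup_v\jv^r\|g(\cdot,v)\|_{H^k}.
\]
Thus $\|g\|_{L^\infty_q}\le C\|g\|_{2,q}$. When a function on the velocity lattice is involved, $v$ runs over the lattice. We fix $q>6$.
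\item A function is \emph{rapidly decreasing} if each of its $(x,v)$-derivatives lies in $L^\infty_r$ for every $r$. A family is \emph{uniformly} so if each of these norms is bounded on it.
\item The constants $C,c>0$ may depend on $\nu,f_0,T^f,p,m$ and the indices of the norms. Unless otherwise stated, they do not depend on $\kappa\in(0,1]$, on the grids, or on $n$. All mesh sizes are at most $1$.
\end{itemize}

Section 2 describes the scheme and Section 3 states the results. Section 4 collects technical lemmas. Stability is proved in Section 5 and consistency in Section 6. They are combined in Section 7, and Section 8 treats optimality.

\section{Description of the numerical scheme}

\subsection{Macroscopic variables}
We write
\[
W[g]=\int(1,v,|v|^2)g\,dv,\qquad \Pi[g]=\int\big(v\otimes v-\tfrac13|v|^2Id\big)g\,dv,\qquad Z[g]=(W[g],\Pi[g]).
\]
The vector $W$ determines $(\rho,U,T)$, and the traceless stress is
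\[
\sigma[g]=\rho(\Theta-T\,Id)=\Pi[g]-\Pi_0(W[g]),\qquad \Pi_0(W)=\rho\big(U\otimes U-\tfrac13|U|^2Id\big).
\]
Let $\cO$ be the open set of pairs $(W,\sigma)$, with $\sigma$ symmetric and traceless, such that $\rho>0$ and $T\,Id+\sigma/\rho$ is positive definite. For $(W,\sigma)\in\cO$, let $\cG(W,\sigma)$ be the Gaussian with mass $\rho$, mean $U$ and covariance $T\,Id+\sigma/\rho$. Then $M(W)=\cG(W,0)$ is the Maxwellian, and
\[
\cM_\nu(f)=\cG(W[f],\nu\sigma[f]),\qquad Z[\cG(W,\sigma)]=(W,\Pi_0(W)+\sigma).
\]
The Euler system with initial data from $f_0$ reads
\begin{equation}\label{Euler}
\partial_t\bar W+W\big[v\cdot\nabla_xM(\bar W)\big]=0,\qquad \bar W(0)=W[f_0].
\end{equation}

\subsection{The scheme}
Let $t_n=n\dt$, and let $N$ be the largest integer with $t_N\le T^f$. The grids are $x_0+\dx\,\mathbb Z^d$, with $1/\dx$ an integer, and $v_0+\dv\,\mathbb Z^3$. Their origins $x_0,v_0$ are arbitrary. We write $W_h,\Pi_h,Z_h,\sigma_h$ for the moments computed with $\sum_j(\cdot)(v_j)\dv^3$ in place of the integral.

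Fix an odd integer $p$. At a node $x$, let $Sg(x,v)$ be the value at $x-v\dt$ of the tensor-product Lagrange interpolant of $g(\cdot,v)$ of degree $p$. In each direction we use the $p+1$ nodes centered on the cell that contains $x-v\dt$. Thus
\begin{equation}\label{S}
Sg(x,v)=\sum_lc_l(v)\,g(x-\xi_l(v),v),\qquad \xi_l(v)\in\dx\,\mathbb Z^d .
\end{equation}
Put
\[
\eps=\kappa+\dt,\qquad \theta=\frac{\kappa}{\kappa+A_\nu\dt},\qquad \lambda=\frac\kappa\eps,\qquad \tnu=\lambda\nu .
\]
The scheme is
\begin{equation}\label{scheme}
f^0=f_0,\qquad f^{n+1}=\cR_h(Sf^n),\qquad \cR_h(u)=\theta u+(1-\theta)\,\cG(W_h[u],\tnu\sigma_h[u]).
\end{equation}
For $d=p=1$ this is the scheme of \cite{RY}, except that we do not use exact transport and exact integrals in the first step. It is \emph{well defined} if all the arguments of $\cG$ lie in $\cO$.

Formulas \eqref{S} and \eqref{scheme} make sense for every $x\in\mathbb T^d$, and we regard $f^n$ as a function of the continuous variable $x$. Its restriction to any translate of the spatial grid is the numerical solution on that grid.

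Since $1+A_\nu\nu=A_\nu\ge2/3$, we have
\begin{equation}\label{par}
\theta+(1-\theta)\tnu=\lambda,\qquad 1-\lambda=\frac{\dt}\eps,\qquad \frac{2\dt}{3\eps}\le1-\theta\le\frac{C\dt}{\eps}.
\end{equation}
Let $\cR$ be defined as $\cR_h$, but with exact integrals. By \eqref{par},
\begin{equation}\label{Rmom}
W[\cR(g)]=W[g],\qquad \sigma[\cR(g)]=\lambda\sigma[g].
\end{equation}

\section{Main results}

We assume throughout that $-1/2\le\nu<1$ and that
\begin{equation}\tag{H}
f_0\text{ is rapidly decreasing, and } f_0(x,v)\ge\varphi(v)\text{ for some continuous }\varphi\ge0,\ \varphi\not\equiv0 .
\end{equation}
We say that the solution $f$ of \eqref{ES} is \emph{uniformly regular for $\kappa\in I$} if, for $\kappa\in I$ and $0\le t\le T^f$, the pair $(W[f],\nu\sigma[f])$ stays in a fixed compact subset of $\cO$ and $Z[f]$ stays bounded in every $H^k$. A \emph{smooth Euler flow} on $[0,T^f]$ is a solution $\bar W\in C^\infty([0,T^f]\times\mathbb T^d)$ of \eqref{Euler} with $\rho,T>0$. One always exists for small $T^f$ \cite{Majda}.

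\begin{theorem}\label{exist}
Assume \textup{(H)}.
\begin{enumerate}
\item For each $\kappa$, \eqref{ES} has a unique nonnegative global solution that is bounded in $L^\infty_q$ on finite time intervals. For all $T^f,\kappa_0>0$ it is uniformly regular for $\kappa\in[\kappa_0,1]$.
\item If there is a smooth Euler flow $\bar W$ on $[0,T^f]$, then $f$ is uniformly regular for $\kappa\in(0,1]$, and $\|W[f(t)]-\bar W(t)\|_{H^k}\le C\kappa$ on $[0,T^f]$ for every $k$.
\end{enumerate}
\end{theorem}

Part (1) is a variant of the existence theorems in \cite{PP,Yun,JP}. Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(H)}, and that there is a smooth Euler flow on $[0,T^f]$. Let $m\ge1$. There are $C,c,\delta_0>0$ with the following property. If $0<\kappa\le1$ and
\[
\cE:=\dt+\dx^p+\dv^m+\frac{e^{-c/\dv^2}}{\kappa+\dt}\le\delta_0,
\]
then the scheme \eqref{scheme} is well defined, and for $1\le n\le N$,
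\begin{align}
\|f^n-f(t_n)\|_{L^\infty_q}&\le C\Big(\cE+\frac{\dt}{t_n}\Big),\label{err}\\
\|W_h[f^n]-W[f(t_n)]\|_{L^\infty}&\le C\cE.\label{errW}
\end{align}
If $f_0$ is a local Maxwellian, the term $\dt/t_n$ can be omitted. Without the assumption on the Euler flow, the same statements hold for every $T^f$ and $\kappa\in[\kappa_0,1]$, with constants depending on $\kappa_0>0$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $d=p=1$.
\begin{enumerate}
\item There is a datum satisfying \textup{(H)}, with constant Euler flow, such that for $v_0=0$, $\dt=1/N$ and small $\dx,\dv$:
\begin{enumerate}
\item[(a)] if $\kappa=t_n\le1$, then $\|f^n-f(t_n)\|_{L^\infty_q}\ge c\,\dt/t_n$;
\item[(b)] if $\kappa=1$, then $\|f^N-f(1)\|_{L^\infty_q}\ge c(\dt+\dx)$;
\item[(c)] for every $\kappa\in(0,1]$,
\[
\max_{n\le N}\|W_h[f^n]-W[f(t_n)]\|_{L^\infty}\ge c\min\Big\{1,\frac{e^{-4\pi^2/\dv^2}}{\kappa+\dt}\Big\}.
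\]
\end{enumerate}
\item For every $T^f>0$ there is a local Maxwellian $f_0$ satisfying \textup{(H)} for which \eqref{err} does not hold with constants independent of $\kappa\in(0,1]$ and of the grids.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Since $2\dx\le\dt+\dx^2/\dt$, the rate at the final time is never worse than that in \eqref{old}.
(2) The last term of $\cE$ is the accumulated conservation defect of the sampled Gaussian. It is at most $\dt$ as soon as $\dv^2\le c/(2|\log\dt|)$.
(3) The proof of Theorem \ref{main} uses only finitely many derivatives and weights of $f_0$. We have not tried to minimize their number.
(4) Unlike \cite{RY}, we do not claim uniformity as $\nu\to1$, where $A_\nu$ blows up. We also leave open uniform convergence in weaker norms after shocks have formed.
\end{remark}

\section{Technical lemmas}

We use the standard calculus in $H^k$ for $k\ge2$ \cite[Chapter 2]{Majda}. This space is an algebra contained in $L^\infty$. For $\Phi\in C_c^\infty$ the map $a\mapsto\Phi(a)$ is smooth on $H^k$, its derivatives are bounded on bounded sets, and $\|\Phi(a)\|_{H^k}\le C(1+\|a\|_{H^k})$. The constants are proportional to a $C^l$ norm of $\Phi$.

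When the arguments of $\cG$ and $\Pi_0$ are known to lie in a compact subset of $\cO$, we multiply these functions by cutoffs equal to $1$ near that set. Every $(W,\sigma)$-derivative of $\cG$ is then globally bounded by $Ce^{-c|v|^2}$. The calculus, applied for each $v$, gives bounds that carry this Gaussian factor.

\begin{lemma}\label{interp}
The coefficients in \eqref{S} satisfy
\begin{equation}\label{coef}
\sum_lc_l=1,\qquad\sum_l|c_l|\le C,\qquad |\xi_l|\le|v|\dt+C\dx,\qquad \sum_l|c_l||\xi_l|\le C|v|\dt .
\end{equation}
For each $v$, the operator $S$ is a contraction on $H^k$, and
\begin{align}
\|(S-I)g\|_{H^k}&\le C|v|\dt\,\|g\|_{H^{k+1}},\label{S1}\\
\|(S-I+\dt\,v\cdot\nabla_x)g\|_{H^k}&\le C\jv^2\dt(\dt+\dx^p)\|g\|_{H^{k+p+1}}.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
By the product structure it suffices to treat $d=1$, and we write $v$ for $v^1$. Only the last bound in \eqref{coef} needs proof. If $|v|\dt\ge\dx$, it follows from the third one. Otherwise $0$ is one of the $\xi_l$. The other coefficients vanish at $v=0$ and are therefore $O(|v|\dt/\dx)$. This proves \eqref{coef}, and \eqref{S1} follows.

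The symbol $\widehat S(\omega)=\sum_lc_le^{-i\omega\xi_l}$ has modulus at most $1$. This is obvious for $p=1$, and is Strang's stability theorem for centered Lagrange interpolation of odd degree \cite{Strang,IS}. The node nearest to $v\dt$ is at distance at most $|v|\dt$ from it. The interpolation remainder therefore gives
\[
|\widehat S(\omega)-e^{-i\omega v\dt}|\le C|\omega|^{p+1}\prod_l|\xi_l-v\dt|\le C|\omega|^{p+1}\dx^p|v|\dt .
\]
Together with $|e^{-ia}-1+ia|\le a^2/2$, this proves \eqref{S2}.
\end{proof}

The next lemma corrects the quadrature error in the moments. The correction is used only in the analysis.

\begin{lemma}\label{quad}
For small $\dv$ there is a linear map $J$, from functions of $v\in\mathbb R^3$ to lattice functions, such that $Z_h[Jg]=Z[g]$ and $Jg-g$ is supported in $|v|\le1$. Moreover:
\begin{enumerate}
\item $\|Jg\|_{k,r}\le C\|g\|_{k,r}$ for $r>5$;
\item $\|Jg-g\|_{k,r}\le C\dv^m$ on a uniformly rapidly decreasing family;
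\item on a compact subset of $\cO$, every $(W,\sigma)$-derivative of $J\cG-\cG$ is $O(\eta)$, where $\eta=e^{-c/\dv^2}$. So is the quadrature error for $\cG$ times a fixed polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\dv$, the lattice Gram matrix on $|v|\le1$ of a basis of the polynomials of degree at most $2$ is uniformly invertible. Hence there is a bounded vector function $\psi(v)$, supported in $|v|\le1$, with $Z_h[\psi\cdot a]=a$ for all $a$. Set $Jg=g+\psi\cdot(Z[g]-Z_h[g])$. Then (1) is clear. By Poisson summation, the quadrature error of a function is at most the sum of the moduli of its Fourier transform over $(2\pi/\dv)\mathbb Z^3\setminus\{0\}$. This gives (2) and (3).
\end{proof}

The following bound is due to \cite{PP} for $\nu=0$, to \cite{Yun} for $\nu>-1/2$, and to \cite{JP} for $\nu=-1/2$. We include a short proof.

\begin{lemma}\label{gauss}
If $f\ge0$ and $\rho>0$, then $\|\cM_\nu(f)\|_{L^\infty_q}\le C_q\|f\|_{L^\infty_q}$.
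\end{lemma}

\begin{proof}
Fix $x$. Put $y=\Theta^{-1/2}(v-U)$ and $R^2=\rho^{-1}\int\jv^2f\,dv\ge1+|U|^2+\operatorname{tr}\Theta$. Since $\int(1+|y|^2)f\,dv=4\rho$, the set where $8\jv^2<R^2(1+|y|^2)$ contributes at most $\rho R^2/2$ to $\int\jv^2f\,dv$. Hence
\[
\tfrac12\rho R^2\le\|f\|_{L^\infty_q}\int\Big(\frac{R^2(1+|y|^2)}8\Big)^{1-q/2}dv=C\|f\|_{L^\infty_q}R^{2-q}\sqrt{\det\Theta}.
\]
The eigenvalues of $\cT_\nu$ are obtained from those of $\Theta$ by the doubly stochastic matrix with diagonal entries $(1+2\nu)/3$ and off-diagonal entries $(1-\nu)/3$. So they lie between the extreme eigenvalues of $\Theta$, and $\det\cT_\nu\ge\det\Theta$. Thus $\jv^q\cM_\nu(f)\le C\rho R^q/\sqrt{\det\Theta}\le C\|f\|_{L^\infty_q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(1)]
Write \eqref{ES} in the form
\begin{equation}\label{duh}
f(t,x,v)=e^{-A_\nu t/\kappa}f_0(x-vt,v)+\frac{A_\nu}\kappa\int_0^te^{-A_\nu(t-t')/\kappa}\cM_\nu(f)\big(t',x-v(t-t'),v\big)\,dt'.
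\end{equation}
By Lemma \ref{gauss}, the right-hand side preserves the set of functions with
\[
f(t)\ge e^{-A_\nu t/\kappa}\varphi,\qquad \|f(t)\|_{L^\infty_q}\le e^{C_qA_\nu t/\kappa}\|f_0\|_{L^\infty_q}.
\]
Every nonnegative bounded solution lies in this set, by Gronwall's inequality. Let $t\le T^f$ and $\kappa\ge\kappa_0$. The lower bound gives $\rho\ge c$ and $\rho\Theta\ge c\,Id$, and the upper bound controls $Z[f]$. So $(W[f],\nu\sigma[f])$ lies in a compact subset of $\cO$. On our set, $\cM_\nu$ is therefore Lipschitz in $L^\infty_q$ and satisfies $\|\cM_\nu(f)\|_{k,q}\le C(1+\|f\|_{k,q})$. The first fact gives uniqueness and the convergence of the Picard iterates. The second bounds the iterates, and hence their limit, in every norm $\|\cdot\|_{k,q}$.
\end{proof}

\begin{lemma}\label{reg}
Suppose that $f$ is uniformly regular for $\kappa\in I$. Then the functions $f(t)$ are uniformly rapidly decreasing, and $\sigma=\sigma[f]$ satisfies
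\begin{equation}\label{sig}
\partial_t\sigma=-\frac\sigma\kappa+b,\qquad b=-\Pi[v\cdot\nabla_xf]-\partial_t\Pi_0(W[f]),\qquad \|b\|_{H^k}\le C.
\end{equation}
Moreover, with $\varpi(t)=1+\kappa^{-1}e^{-t/(2\kappa)}$,
\[
\|\partial_t\sigma\|_{H^k}+\|\partial_t\cM_\nu(f)\|_{k,r}+\|\partial_tf\|_{k,r}\le C\varpi(t).
\]
If $f_0$ is a local Maxwellian, one may take $\varpi=1$.
\end{lemma}

\begin{proof}
The functions $\cM_\nu(f)(t)$ are uniformly rapidly decreasing, and the kernel in \eqref{duh} has mass at most $1$. This gives the first claim. Hence $\partial_tW[f]=-W[v\cdot\nabla_xf]$ is bounded in $H^k$. Since $\Pi[\cM_\nu(f)-f]=-\sigma/A_\nu$, we get \eqref{sig}. It follows that $\|\sigma\|_{H^k}\le C\kappa\varpi$, which bounds $\partial_t\sigma$ and then $\partial_t\cM_\nu(f)$. Finally, $g=f-\cM_\nu(f)$ solves
\[
\partial_tg+\frac{A_\nu}{\kappa}g=-v\cdot\nabla_xf-\partial_t\cM_\nu(f).
\]
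As $A_\nu>1/2$, we obtain $\|g\|_{k,r}\le C\kappa\varpi$, and this bounds $\partial_tf$. For Maxwellian data, $\sigma$ and $g$ vanish at $t=0$.
\end{proof}

\section{Stability of the discrete distribution function}

Fix a compact set $\cK\subset\cO$. Let $\cK'\subset\cO$ be a compact neighborhood of $\{(W,a\sigma):(W,\sigma)\in\cK,\ 0\le a\le1\}$. We cut off $\cG$ and $\Pi_0$ away from $\cK'$, and take $\eta=e^{-c/\dv^2}$ from Lemma \ref{quad} for the support of the cutoff. In this section the constants depend on $\cK$.

Put $\hG=J\cG$ and $\hM=JM$, and let $\hR$ be $\cR_h$ with $\hG$ in place of $\cG$. Then
\begin{equation}\label{hat}
W_h[\hR(u)]=W_h[u],\qquad \sigma_h[\hR(u)]=\lambda\sigma_h[u],\qquad \hR(Jg)=J\cR(g),
\end{equation}
as long as the arguments of $\cG$ lie in $\cK'$. For $(V,0)\in\cK'$, the linearization of $\hR$ at $\hM(V)$ is $L_V=\theta+(1-\theta)K_V$, where
\begin{equation}\label{K}
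K_Vy=\hM'(V)W_h[y]+\tnu\,\partial_\sigma\hG(V,0)\big(\Pi_h[y]-\Pi_0'(V)W_h[y]\big).
\end{equation}

\subsection{The linearized scheme}

\begin{lemma}\label{linear}
Let $V^n(x)$ satisfy $(V^n,0)\in\cK'$, $|\nabla_xV^n|\le B$ and $|V^{n+1}-V^n|\le B\dt$. Suppose that $\eta\le\eps$, and that $\dx,\dv$ are smaller than a constant depending on $B$ and $\cK$. If $y^{n+1}=SL_{V^n}y^n+r^n$, then for $n\le N$,
\[
\|y^n\|_{0,q}\le C\Big(\|y^0\|_{0,q}+\sum_{k<n}\|r^k\|_{0,q}\Big),
\]
where $C$ depends also on $B$.
\end{lemma}

\begin{proof}
Write $L_n=L_{V^n}$ and $K_n=K_{V^n}$, and let $\langle\cdot,\cdot\rangle$ be the lattice inner product in $v$. Define
\[
\mu_n=M(V^n)+\eps^2\jv^{-8},\qquad |y|_n^2=\int_{\mathbb T^d}\langle y,y/\mu_n\rangle\,dx .
\]
Since $\langle\jv^4,\mu_n\rangle\le C$, we have $\|Z_h[y]\|_{L^2}\le C|y|_n$.

\emph{Step 1: relaxation.} Fix $x$ and put $V=V^n(x)$, $M=M(V)$. Let $\phi_1,\dots,\phi_{10}$ be polynomials in $v$ that are orthonormal in $L^2(M\,dv)$, such that the first five span $1,v,|v|^2$ and the last five are traceless quadratic forms in $v-U$. The range of $M'(V)$ is spanned by $M\phi_1,\dots,M\phi_5$, and the range of $\partial_\sigma\cG(V,0)$ by $M\phi_6,\dots,M\phi_{10}$. The function $M'(V)a+\partial_\sigma\cG(V,0)a'$ has moments $Z=(a,\Pi_0'(V)a+a')$. Comparing moments, we find
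\[
K_ny=\sum_{l=1}^{10}\gamma_l\langle\phi_l,y\rangle J(M\phi_l),\qquad \gamma_l=1\ \ (l\le5),\qquad\gamma_l=\tnu\ \ (l>5).
\]
In particular,
\begin{equation}\label{Kb}
|K_ny|_n+\|K_ny\|_{0,q}\le C\|Z_h[y]\|_{L^2}.
\end{equation}
The matrix $\langle\phi_l\phi_{l'},\mu_n\rangle$ differs from the identity by $O(\eta+\eps^2)$, and is at least half the identity for small $\dv$. The Gram--Schmidt process for the lattice weight $\mu_n$ therefore produces orthonormal polynomials $\phi_l'$ whose coefficients differ from those of $\phi_l$ by $O(\eps)$. Put
\[
K'y=\sum_{l=1}^{10}\gamma_l\langle\phi'_l,y\rangle\mu_n\phi_l',\qquad Py=\sum_{l=1}^5\langle\phi'_l,y\rangle\mu_n\phi_l',\qquad L'=\theta+(1-\theta)K'.
\]
We have
\[
J(M\phi_l)-\mu_n\phi'_l=O(\eta)\mathbf 1_{|v|\le1}+M(\phi_l-\phi_l')-\eps^2\jv^{-8}\phi_l',
\]
and each term is $O(\eps)$ in the lattice norm with weight $1/\mu_n$. Hence $|(K_n-K')y|_n\le C\eps|y|_n$, and by \eqref{par},
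\begin{equation}\label{LL}
|(L_n-L')y|_n\le C\dt\,|y|_n .
\end{equation}
For $|\cdot|_n$, the operator $P$ is an orthogonal projection and $L'$ is self-adjoint. By \eqref{par}, $L'$ is the identity on the range of $P$, and has the eigenvalues $\lambda$ and $\theta$ on its complement. With $a=|y|_n>0$ and $a_\perp=|(I-P)y|_n$, it follows that
\begin{equation}\label{diss}
|L'y|_n\le\Big(a^2-\frac{2\dt}{3\eps}a_\perp^2\Big)^{1/2}\le a-\frac{\dt}{3\eps}\frac{a_\perp^2}{a}.
\end{equation}

\emph{Step 2: transport.} The set of $V$ with $\rho,T>0$ is convex. On the convex hull of the values of the $V^n$, and for the Maxwellian without cutoff,
\[
\big|\partial_V\log\big(M(V)+\eps^2\jv^{-8}\big)\big|\le\ell(v):=C\jv^2\min\{1,\eps^{-2}e^{-c|v|^2}\}.
\]
With $\Lambda=1+|\log\eps|$ we have $\ell\le C\Lambda$ and $\jv\ell\le C\Lambda^{3/2}$. Let $w_n=\mu_n^{-1/2}$. Then
\[
\Big|\log\frac{w_{n+1}(x)}{w_n(x-\xi_l)}\Big|\le C\ell\,(\dt+|\xi_l|)\le C+C\ell\dx,
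\]
where we used \eqref{coef} and $\dt\,\Lambda^{3/2}\le\eps\Lambda^{3/2}\le C$. By \eqref{coef} again,
\[
\beta(v):=\sum_l|c_l|\sup_x\Big|\frac{w_{n+1}(x)}{w_n(x-\xi_l)}-1\Big|\le C\dt\,\jv\,\ell\,e^{C\ell\dx}.
\]
For small $\dx$ this gives
\begin{equation}\label{beta}
\beta\le C\dt\,\eps^{-1/2},\qquad \langle\beta^2\jv^4,\mu_n\rangle\le C\dt^2 .
\end{equation}
Indeed, the first bound follows from $e^{C\ell\dx}\le e^{\Lambda/4}$. In the second, we use $\ell\le C\jv^2$ against $M(V^n)$, and the first bound against $\eps^2\jv^{-8}$.

Now write
\[
w_{n+1}(x)Sy(x)=S(w_ny)(x)+\sum_lc_l\Big(\frac{w_{n+1}(x)}{w_n(x-\xi_l)}-1\Big)(w_ny)(x-\xi_l).
\]
Since $S$ is a contraction on $L^2$, we obtain
\begin{equation}\label{Sw}
|Sy|_{n+1}\le|y|_n+|\beta y|_n\le C|y|_n .
\end{equation}
By \eqref{beta}, $|\beta L'y|_n\le|\beta Py|_n+|\beta L'(I-P)y|_n\le C\dt\,a+C\dt\,\eps^{-1/2}a_\perp$. Young's inequality gives
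\[
C\dt\,\eps^{-1/2}a_\perp\le\frac{\dt}{3\eps}\frac{a_\perp^2}a+C'\dt\,a .
\]
Combining this with \eqref{LL}, \eqref{diss} and \eqref{Sw}, we arrive at
\begin{equation}\label{step}
|SL_ny|_{n+1}\le(1+C\dt)|y|_n .
\end{equation}

\emph{Step 3: the polynomial weight.} By superposition we may assume that $r^n=0$. Put $y^n=\theta^nS^ny^0+\bar y^n$. Then $\bar y^0=0$ and
\[
\bar y^{n+1}=SL_n\bar y^n+(1-\theta)\theta^nSK_nS^ny^0 .
\]
By \eqref{Kb}, \eqref{Sw} and \eqref{step}, $|\bar y^n|_n\le C\sum_k(1-\theta)\theta^k\|y^0\|_{0,q}\le C\|y^0\|_{0,q}$. Hence $\|Z_h[y^n]\|_{L^2}\le C\|y^0\|_{0,q}$. By \eqref{Kb},
\[
\|y^{n+1}\|_{0,q}\le\theta\|y^n\|_{0,q}+C(1-\theta)\|y^0\|_{0,q},
\]
and the lemma follows.
\end{proof}

\subsection{The nonlinear scheme}
It is convenient to work with $u^n=Sf^n$, which satisfies $u^{n+1}=S\cR_h(u^n)$.

\begin{proposition}\label{stab}
Let $s\ge5$ be an integer. Let $F^n$, $0\le n<N$, be lattice functions with $F^{n+1}=S\hR(F^n)+r^n$. Suppose that $W^n=W_h[F^n]$ and $\tau^n=\sigma_h[F^n]$ satisfy
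\begin{equation}\label{hyp}
\begin{gathered}
(W^n,\tnu\tau^n)\in\cK,\qquad \|F^n\|_{s,q}+\|W^n\|_{H^{s+1}}\le B,\\
\|W^{n+1}-W^n\|_{H^s}\le B\dt,\qquad \|\tau^n\|_{H^s}\le B(\eps+\lambda^n).
\end{gathered}
\end{equation}
Given $u^0$, put
\[
\delta=\|u^0-F^0\|_{s,q}+\sum_n\|r^n\|_{s,q}+\frac\eta\eps .
\]
If $\delta,\dx,\dv$ are smaller than a constant depending on $B,\cK,s$, then $u^{n+1}=S\cR_h(u^n)$ is well defined, and for $n<N$,
\[
\|u^n-F^n\|_{s,q}+\|\cR_h(u^n)-\hR(F^n)\|_{s,q}\le C\delta .
\]
\end{proposition}

\begin{proof}
Put
\[
e^k=u^k-F^k,\quad V^k=W_h[u^k],\quad z^k=V^k-W^k,\quad\zeta^k=\sigma_h[u^k]-\tau^k,\quad D^k=\hR(u^k)-\hR(F^k).
\]
Choose $\delta_1\le1$ so that $\|e^k\|_{s,q}\le\delta_1$ places $(V^k,\tnu\sigma_h[u^k])$ and $(V^k,0)$ in $\cK'$. Assume that $\|e^k\|_{s,q}\le\delta_1$ for $k\le n$. For these $k$,
\begin{equation}\label{basic}
\|z^k\|_{H^s}+\|\zeta^k\|_{H^s}+\|D^k\|_{s,q}\le C\|e^k\|_{s,q},\qquad
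\|\cR_h(u^k)-\hR(u^k)\|_{s,q}\le C\dt\,\frac\eta\eps .
\end{equation}
The second bound comes from Lemma \ref{quad}(3) and \eqref{par}. Hence
\begin{equation}\label{e}
e^{k+1}=SD^k+\varrho^k,\qquad\sum_k\|\varrho^k\|_{s,q}\le C\delta .
\end{equation}
We will prove that $\|e^n\|_{s,q}\le C\delta$, with $C$ independent of $n$. Then \eqref{basic} and \eqref{e} give $\|e^{n+1}\|_{s,q}\le C'\delta\le\delta_1$ for small $\delta$, and the proposition follows by induction.

We use the following elementary fact. If $\Psi$ is a map between Banach spaces whose first two derivatives are bounded on bounded sets, and $\Psi(W,0)=0$ for all $W$, then on bounded sets
\begin{equation}\label{second}
\|\Psi(W',z')-\Psi(W,z)\|\le C\big(\|z'-z\|+\|z\|\,\|W'-W\|\big).
\end{equation}
Let $\pi_k=\dt\|e^k\|_{s,q}+\|\varrho^k\|_{s,q}$.

\emph{Step 1: the moments.} By \eqref{S1} and $q>6$, we have $\|Z_h[(S-I)g]\|_{H^{s-1}}\le C\dt\|g\|_{s,q}$. With \eqref{hat} and \eqref{basic}, this gives $\|V^{k+1}-V^k\|_{H^{s-1}}\le C\dt$. So Lemma \ref{linear} applies to $V^0,\dots,V^n$.

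Let $\Psi_0(W,z)=\Pi_0(W+z)-\Pi_0(W)$. For $k<n$, \eqref{hat} and \eqref{e} give
\begin{align*}
z^{k+1}-z^k&=W_h[(S-I)D^k+\varrho^k],\\
\zeta^{k+1}-\lambda\zeta^k&=\Pi_h[(S-I)D^k+\varrho^k]-\Psi_0(W^{k+1},z^{k+1})+\Psi_0(W^k,z^k).
\end{align*}
By \eqref{second} and \eqref{hyp}, it follows that
\begin{equation}\label{zz}
\|z^{k+1}-z^k\|_{H^{s-1}}+\|\zeta^{k+1}-\lambda\zeta^k\|_{H^{s-1}}\le C\pi_k .
\end{equation}
Summing, we obtain
\begin{equation}\label{zsum}
\|z^n\|_{H^{s-1}}+(1-\lambda)\sum_{k<n}\|\zeta^k\|_{H^{s-1}}\le C\|e^0\|_{s,q}+C\sum_{k<n}\pi_k .
\end{equation}

\emph{Step 2: change of unknown.} Fix an $x$-derivative $\partial^\alpha$ with $|\alpha|\le s$, and omit the index $k$. Put
\[
Q=\partial^\alpha\big(\hM(V)-\hM(W)\big)-\hM'(V)\partial^\alpha z,\qquad g=\partial^\alpha e-Q .
\]
Since $Z_h[\hM(V)]=(V,\Pi_0(V))$, we have $W_h[g]=\partial^\alpha z$ and $\Pi_h[g]=\partial^\alpha\zeta+\Pi_0'(V)\partial^\alpha z$. By \eqref{K},
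\[
K_Vg=\hM'(V)\partial^\alpha z+\tnu\,\partial_\sigma\hG(V,0)\partial^\alpha\zeta .
\]
Let $E(W,\sigma)=\hG(W,\sigma)-\hM(W)$ and
\[
Y=\partial^\alpha\big(E(V,\tnu(\tau+\zeta))-E(W,\tnu\tau)\big)-\tnu\,\partial_\sigma\hG(V,0)\partial^\alpha\zeta .
\]
Then
\[
\partial^\alpha D=\theta(g+Q)+(1-\theta)(Q+K_Vg+Y)=L_Vg+Q+(1-\theta)Y,
\]
and \eqref{e} becomes
\begin{equation}\label{g}
g^{k+1}=SL_{V^k}g^k+(SQ^k-Q^{k+1})+(1-\theta)SY^k+\partial^\alpha\varrho^k .
\end{equation}
The point is that $Q$ enters only through a difference.

\emph{Step 3: the estimate of $Q$.} For each $v$, we regard $Q=\Psi(W,z)$ as a map from $H^s\times H^{s-1}$ to $L^2$. For $\alpha=0$ this map is clearly smooth. For $\alpha\neq0$,
\[
\Psi(W,z)=\mathcal B(W+z)-\mathcal B(W)+\big(\hM'(W+z)-\hM'(W)\big)\partial^\alpha W,
\]
where $\mathcal B(V)=\partial^\alpha\hM(V)-\hM'(V)\partial^\alpha V$. The expression $\mathcal B(V)$ is a sum of terms $\hM^{(l)}(V)(\partial^{\alpha_1}V,\dots,\partial^{\alpha_l}V)$ with $l\ge2$. Every $|\alpha_i|$ is at most $s-1$. All but the largest are at most $\lfloor s/2\rfloor\le s-3$, so that the corresponding factors lie in $L^\infty$. Thus $\Psi$ is smooth, and \eqref{second} holds for it with the constant $Ce^{-c|v|^2}$.

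Moreover, $\Psi$ commutes with translations. By \eqref{second} and \eqref{hyp},
\[
\|Q^k(\cdot-\xi)-Q^k\|_{L^2}\le Ce^{-c|v|^2}|\xi|\,\|z^k\|_{H^s}.
\]
We use this with \eqref{coef} to bound $(S-I)Q^k$, and \eqref{second} with \eqref{zz} to bound $Q^{k+1}-Q^k$. The result is
\begin{equation}\label{Q}
\|Q^k\|_{0,q}\le C\|z^k\|_{H^{s-1}},\qquad\|SQ^k-Q^{k+1}\|_{0,q}\le C\pi_k .
\end{equation}

\emph{Step 4: the estimate of $Y$.} We have $E(W,\sigma)=\Gamma(W,\sigma)\sigma$ with $\Gamma$ smooth. Hence
\[
\|E(V,\tnu\tau)-E(W,\tnu\tau)\|_{s,q}\le C\|\tau\|_{H^s}\|z\|_{H^s}.
\]
Next, $E(V,\tnu(\tau+\zeta))-E(V,\tnu\tau)=\tnu a\zeta$, where $a=\int_0^1\partial_\sigma\hG(V,\tnu(\tau+t\zeta))\,dt$. For each $v$,
\begin{align*}
\|\partial^\alpha(a\zeta)-a\,\partial^\alpha\zeta\|_{L^2}&\le C\|a\|_{H^s}\|\zeta\|_{H^{s-1}}\le Ce^{-c|v|^2}\|\zeta\|_{H^{s-1}},\\
\|a-\partial_\sigma\hG(V,0)\|_{L^\infty}&\le Ce^{-c|v|^2}\big(\|\tau\|_{H^s}+\|\zeta\|_{H^{s-1}}\big).
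\end{align*}
Since $\|\zeta\|_{H^s}\le C\|e\|_{s,q}\le C$, we get $\|Y\|_{0,q}\le C\|\tau\|_{H^s}\|e\|_{s,q}+C\|\zeta\|_{H^{s-1}}$. By \eqref{par} and \eqref{hyp},
\begin{equation}\label{Y}
(1-\theta)\|Y^k\|_{0,q}\le C\big(\dt+(1-\lambda)\lambda^k\big)\|e^k\|_{s,q}+C(1-\lambda)\|\zeta^k\|_{H^{s-1}}.
\end{equation}

\emph{Step 5: conclusion.} Apply Lemma \ref{linear} to \eqref{g}, recall that $\partial^\alpha e^n=g^n+Q^n$, and sum over $\alpha$. By \eqref{zsum}, \eqref{Q} and \eqref{Y},
\[
\|e^n\|_{s,q}\le C\delta+C\sum_{k<n}\big(\dt+(1-\lambda)\lambda^k\big)\|e^k\|_{s,q}.
\]
The same inequality holds for all smaller $n$, and the coefficients in the sum add up to at most $T^f+1$. The discrete Gronwall inequality gives $\|e^n\|_{s,q}\le C\delta$.
\end{proof}

\section{Consistent form}\label{sec:cons}

We construct the comparison sequence from a function $\bar f$ of one of two kinds.
\begin{itemize}
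\item[(K)] $\bar f=f$, which is assumed to be uniformly regular for $\kappa\in I$. Here $\kappa\in I$ and $\dt$ is small.
\item[(E)] $\bar f=M(\bar W)$ for a smooth Euler flow $\bar W$. Here $\eps$ is small.
\end{itemize}
In both cases we write $\bar W=W[\bar f]$. The functions $\bar f(t)$ are uniformly rapidly decreasing, $\partial_t\bar W=-W[v\cdot\nabla_x\bar f]$, and $\bar W(0)=W[f_0]$. With $I_n=[t_n,t_{n+1}]$, define for all $v\in\mathbb R^3$
\begin{equation}\label{ref}
\bar F^0=f_0,\qquad \widetilde F^n=\bar F^n-\int_{I_n}v\cdot\nabla_x\bar f\,dt,\qquad\bar F^{n+1}=\cR(\widetilde F^n).
\end{equation}
Let $b=-\Pi[v\cdot\nabla_x\bar f]-\partial_t\Pi_0(\bar W)$, which is bounded in every $H^k$. By \eqref{Rmom}, as long as the sequence is defined,
\begin{equation}\label{refW}
W[\widetilde F^n]=W[\bar F^{n+1}]=\bar W(t_{n+1}),
\end{equation}
and $\sigma^n=\sigma[\bar F^n]$ satisfies
\begin{equation}\label{refs}
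\sigma^{n+1}=\lambda\,\sigma[\widetilde F^n]=\lambda\Big(\sigma^n+\int_{I_n}b\,dt\Big).
\end{equation}
The Gaussian in $\cR(\widetilde F^n)$ is therefore $\cG^{n+1}:=\cG(\bar W(t_{n+1}),\nu\sigma^{n+1})$.

\begin{lemma}\label{comp}
The sequence \eqref{ref} is defined for $n\le N$, and $(\bar W(t_n),\nu\sigma^n)$ lies in a fixed compact set $\cK\subset\cO$. For all $k$ and $r$,
\[
\|\bar F^n\|_{k,r}\le C,\qquad\|\sigma^n\|_{H^k}\le C(\kappa+\lambda^n),
\]
and
\begin{equation}\label{L1}
\sum_{n<N}\int_{I_n}\|\bar F^n-\bar f(t)\|_{k,r}\,dt\le
\begin{cases}C\dt&\text{in case \textup{(K)}},\\ C\eps&\text{in case \textup{(E)}}.\end{cases}
\end{equation}
In case \textup{(K)} we also have $\|\bar F^n-f(t_n)\|_{k,r}\le C/n$. This improves to $C\dt$ if $f_0$ is a local Maxwellian.
\end{lemma}

\begin{proof}
We may take $k\ge2$. Call a sequence $a_n\ge0$ \emph{controlled} if $\sum_na_n\le C$ and $a_n\le C/(n+1)$. We use the following fact: if $a_n$ is controlled, $0\le\gamma\le1$, and $d_n\ge0$ satisfies
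\begin{equation}\label{avg}
d_0=0,\qquad d_{n+1}\le\gamma d_n+(1-\gamma)a_n,
\end{equation}
then $d_n$ is controlled, uniformly in $\gamma$. Indeed, $d_n\le\sum_{l<n}(1-\gamma)\gamma^{n-1-l}a_l$, so that $\sum d_n\le\sum a_n$. For the pointwise bound, use $a_l\le C/n$ when $l\ge n/2$, and $(1-\gamma)\gamma^{n-1-l}\le1/(n-l)\le2/n$ when $l<n/2$. Clearly also $\sup d_n\le\sup a_n$.

The sequence $o_n=\int_{I_n}\varpi\,dt$ is controlled. This follows from $e^{-ny}(1-e^{-y})\le1/(n+1)$ and from $\dt\le T^f/(n+1)$ for $n<N$. For Maxwellian data, $o_n=\dt$.

\emph{The stress.} The linear recursion \eqref{refs} defines $\sigma^n$ for all $n\le N$, and
\begin{equation}\label{slam}
\|\sigma^n-\lambda^n\sigma^0\|_{H^k}\le C\dt\sum_{l=1}^n\lambda^l\le C\min\{\kappa,t_n\}.
\end{equation}
In case (K), let $\sigma(t)=\sigma[f(t)]$. Integrating \eqref{sig} over $I_n$ and subtracting from \eqref{refs}, we get
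\[
\Big(1+\frac{\dt}\kappa\Big)\big(\sigma^{n+1}-\sigma(t_{n+1})\big)=\sigma^n-\sigma(t_n)+\frac1\kappa\int_{I_n}\big(\sigma(t)-\sigma(t_{n+1})\big)\,dt .
\]
By Lemma \ref{reg}, $\|\sigma^n-\sigma(t_n)\|_{H^k}$ satisfies \eqref{avg} with $\gamma=\lambda$ and $a_n=Co_n$. So it is controlled.

\emph{The compact set.} By \eqref{slam}, the point $(\bar W(t_n),\nu\sigma^n)$ is within $Ct_n$ of the compact set $\{(\bar W(0),a\nu\sigma^0):0\le a\le1\}$. This set lies in $\cO$, because the tensors $\cT_{a\nu}$ of $f_0$ are positive definite. In case (K) we use this for $n\le n_0$. For $n>n_0$ the point is within $C/n_0$ of $(\bar W(t_n),\nu\sigma(t_n))$. In case (E) we use it for $t_n\le n_0\eps$. For $t_n>n_0\eps$ we have $\lambda^n\le e^{-t_n/\eps}\le e^{-n_0}$, so the point is within $C(e^{-n_0}+\kappa)$ of $(\bar W(t_n),0)$. Choosing $n_0$ large, and then $\dt$ or $\eps$ small, we obtain $\cK$.

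Thus \eqref{ref} is well defined and $\|\cG^n\|_{k,r}\le C$. The inequality $\|\bar F^{n+1}\|_{k,r}\le\theta\|\bar F^n\|_{k,r}+C\dt+C(1-\theta)$ then bounds $\bar F^n$.

\emph{Case} (K). Integrate \eqref{ES} over $I_n$ and subtract from \eqref{ref}. The transport terms cancel, leaving
\[
\frac{\bar F^{n+1}-f(t_{n+1})}{\theta}=\bar F^n-f(t_n)+\frac{A_\nu}\kappa\int_{I_n}\big\{\cG^{n+1}-\cM_\nu(f)(t)+f(t)-f(t_{n+1})\big\}\,dt .
\]
By Lemma \ref{reg}, $d_n=\|\bar F^n-f(t_n)\|_{k,r}$ satisfies \eqref{avg} with $\gamma=\theta$ and
\[
a_n=Co_n+C\|\sigma^{n+1}-\sigma(t_{n+1})\|_{H^k}.
\]
So $d_n$ is controlled, and is $O(\dt)$ for Maxwellian data. The left side of \eqref{L1} is at most $\dt\sum(d_n+Co_n)\le C\dt$.

\emph{Case} (E). Now $\partial_t\bar f$ is bounded, and $d_n=\|\bar F^n-\bar f(t_n)\|_{k,r}$ satisfies
\[
d_{n+1}\le\theta d_n+C\dt+C(1-\theta)(\kappa+\lambda^{n+1}).
\]
Summing and using \eqref{par}, we get $(1-\theta)\sum d_n\le C$. Hence $\dt\sum d_n\le C\eps$, and \eqref{L1} follows.
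\end{proof}

\begin{lemma}\label{resid}
Let $s\ge5$. The sequence $F^n=J\widetilde F^n$ satisfies \eqref{hyp}. With $u^0=Sf_0$, the quantity $\delta$ of Proposition \ref{stab} is at most $C\cE$ in case \textup{(K)}, and at most $C(\cE+\kappa)$ in case \textup{(E)}.
\end{lemma}

\begin{proof}
By \eqref{refW} and \eqref{refs}, $W^n=\bar W(t_{n+1})$, $\tau^n=\sigma^n+\int_{I_n}b\,dt$, and $\tnu\tau^n=\nu\sigma^{n+1}$. So \eqref{hyp} follows from Lemma \ref{comp}. By \eqref{hat}, $\hR(F^{n-1})=J\bar F^n$, and therefore
\begin{align*}
r^{n-1}=J\widetilde F^n-SJ\bar F^n
&=(I-S-\dt\,v\cdot\nabla_x)J\bar F^n+\int_{I_n}v\cdot\nabla_xJ(\bar F^n-\bar f)\,dt\\
&\quad+\int_{I_n}\big\{v\cdot\nabla_x(J-I)\bar f-(J-I)(v\cdot\nabla_x\bar f)\big\}\,dt .
\end{align*}
In the norm $\|\cdot\|_{s,q}$, the first term is $O(\dt(\dt+\dx^p))$ by \eqref{S2}, and the third is $O(\dt\,\dv^m)$ by Lemma \ref{quad}(2). The sum over $n$ of the second terms is bounded by \eqref{L1} with $(k,r)=(s+1,q+1)$. Finally,
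\[
u^0-F^0=(S-I)f_0+(I-J)f_0+J\int_{I_0}v\cdot\nabla_x\bar f\,dt=O(\dt+\dv^m).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{exist}(2) and \ref{main}}

Fix $s\ge5$. We have $f^{n+1}=\cR_h(u^n)$ and $J\bar F^{n+1}=\hR(F^n)$. By Proposition \ref{stab} and Lemma \ref{resid}, the scheme is well defined and, for $1\le n\le N$,
\begin{align}
\|f^n-J\bar F^n\|_{s,q}&\le C\cE&&\text{in case (K), if $\cE$ is small},\label{fK}\\
\|f^n-J\bar F^n\|_{s,q}&\le C(\cE+\kappa)&&\text{in case (E), if $\cE+\kappa$ is small}.\label{fE}
\end{align}
In case (K) we write
\[
J\bar F^n-f(t_n)=J(\bar F^n-f(t_n))+(J-I)f(t_n),
\]
and note that $W_h[J\bar F^n]=W[f(t_n)]$. By \eqref{fK} and Lemmas \ref{quad} and \ref{comp}, whenever $f$ is uniformly regular for $\kappa\in I$, we have
\begin{equation}\label{cond}
\|f^n-f(t_n)\|_{s,q}\le C\Big(\cE+\frac1n\Big),\qquad\|W_h[f^n]-W[f(t_n)]\|_{H^s}\le C\cE,\qquad\kappa\in I .
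\end{equation}
The term $1/n$ is absent for Maxwellian data.

\begin{proof}[Proof of Theorem \ref{exist}(2)]
Let $\kappa\le\kappa_s$, where $\kappa_s$ is small enough for \eqref{fE}, and let $0<t\le T^f$. Keep $\kappa$ fixed, take $\dt=t/n$, and let $n\to\infty$ and $\dx,\dv\to0$. Then $\cE\to0$. By Theorem \ref{exist}(1) we may apply \eqref{cond} with $I=\{\kappa\}$. Together with Lemma \ref{quad}(2), it shows that $Z_h[f^n]\to Z[f(t)]$ in $H^s$. For the sequence $\bar F^n$ of case (E), \eqref{fE} therefore gives
\[
\limsup_{n\to\infty}\|Z[f(t)]-Z[\bar F^n]\|_{H^s}\le C\kappa,
\]
with $C$ independent of $\kappa$ and $t$. By Lemma \ref{comp}, $Z[\bar F^n]$ is bounded in $H^s$, $W[\bar F^n]=\bar W(t)$, and $(\bar W(t),\nu\sigma^n)\in\cK$. Hence $Z[f(t)]$ is bounded in $H^s$ and $\|W[f(t)]-\bar W(t)\|_{H^s}\le C\kappa$. After decreasing $\kappa_s$, the pair $(W[f],\nu\sigma[f])$ lies in a fixed compact neighborhood of $\cK$ in $\cO$. Theorem \ref{exist}(1) covers $\kappa_s\le\kappa\le1$, and $s$ is arbitrary.
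\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exist}, we may apply \eqref{cond} with $I=(0,1]$ when there is a smooth Euler flow, and with $I=[\kappa_0,1]$ in general. Take $s=5$, and use $H^5\subset L^\infty$ and $1/n=\dt/t_n$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $M_*=M(W_*)$ be the Maxwellian with $\rho=T=1$ and $U=0$. We write $v=(v^1,v^2,v^3)$.

\subsection{The order of convergence}
Take
\[
f_0=M_*+\cos(2\pi x)\,\Xi(v),\qquad\Xi=\tfrac14M_*\big(\sin v^2\sin2v^3-\sin2v^2\sin v^3\big).
\]
Then $f_0\ge M_*/2$. The function $\Xi$ is odd in $v^2$ and in $v^3$, and changes sign when these are exchanged. So, for each $v^1$, its integrals and lattice sums against polynomials of degree at most $2$ in $(v^2,v^3)$ vanish. It follows that $\bar W=W_*$ and
\[
f=M_*+e^{-A_\nu t/\kappa}\cos\big(2\pi(x-v^1t)\big)\Xi,\qquad f^n=g^n+\theta^n\operatorname{Re}\big(\widehat S^ne^{2\pi ix}\big)\Xi .
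\]
Here $\widehat S=\widehat S(2\pi)$ depends only on $v^1$, and $g^n(v)$ is the numerical solution with datum $M_*$. Since $g^n-M_*$ is even in $v^2$, evaluation at nodes with $(v^2,v^3)$ near $(\pm\pi/4,\pi/2)$ gives
\begin{equation}\label{low}
\|f^n-f(t_n)\|_{L^\infty_q}\ge c\,\big|\theta^n|\widehat S|^n-e^{-A_\nu t_n/\kappa}\big|
\end{equation}
for every node $v^1\in[0,1]$. This remains true if the norm is taken over the spatial nodes only.

(a) Take $v^1=0$, so that $\widehat S=1$. For $\kappa=t_n$ we have $\theta^n=(1+A_\nu/n)^{-n}\ge e^{-A_\nu}(1+c/n)$.

(b) By (a), the error is at least $c\dt$. We may therefore assume that $\dt\le\dx/2$. For $v^1\in[1/2,1]$ and $a=v^1\dt/\dx$,
\[
|\widehat S|^2=1-4a(1-a)\sin^2(\pi\dx)\le1-4\dt\dx .
\]
Since $\theta^N\le e^{-A_\nu}+C\dt$, \eqref{low} shows that the error is at least $c\dx-C\dt$. The two lower bounds together give (b).

(c) By symmetry, $g^n$ has $U=0$ and $\sigma_h=0$. Let $\rho^n$ and $T^n$ be its discrete mass and temperature. Poisson summation gives $\rho^0\ge1$ and
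\[
\rho^{n+1}=\rho^n\Big\{\theta+(1-\theta)\Big(\sum_{k\in\mathbb Z}e^{-2\pi^2T^nk^2/\dv^2}\Big)^3\Big\}.
\]
If $T^n>2$ for some $n\le N$, the error in $W$ is at least $c$. Otherwise, by \eqref{par},
\[
\rho^N-1\ge6N(1-\theta)e^{-4\pi^2/\dv^2}\ge\frac{4e^{-4\pi^2/\dv^2}}{\kappa+\dt}.
\]
This proves part (1).

\subsection{The final time}
We show that \eqref{err} would produce a continuous solution of the Euler equations, and that for suitable data there is none. Let
\[
\mathcal H[g]=\int h\,dv,\qquad\mathcal F[g]=\int v^1h\,dv,\qquad h=g\log\frac g{M_*}-g+M_* .
\]
For $g=M(W)$ with $W$ near $W_*$, we have $\mathcal H\ge c|W-W_*|^2$ and $|\mathcal F|\le C|W-W_*|^2$. So there is a constant $c_1$ such that $|\mathcal F|\le c_1\mathcal H$ for these $g$. Put $T_1=\min\{T^f,1/(8c_1)\}$, and identify $\mathbb T$ with $[-1/2,1/2]$. Choose $\chi\in C_c^\infty(-1/8,1/8)$ with $T_1^2\|\chi\|_{L^2}^2>3$. Let $f_0$ be the Maxwellian with $\rho=T=1$ and $U=(\chi(x),0,0)$. Denote the solution by $f^\kappa$, and suppose that \eqref{err} holds uniformly in $\kappa$ and in the grids.

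\emph{Step 1: compactness.} Choose $0<t_0<T_1$ such that there is a smooth Euler flow on $[0,t_0]$. By Theorem \ref{exist} and Lemma \ref{reg}, on this interval the family $f^\kappa$ is bounded in $L^\infty_q$ and uniformly Lipschitz.

For $t\in[t_0,T_1]$, fix $n,\dx,\dv$. Let $\Phi(\kappa,t,x,v)$ be the value at $(x,v)$ of the $n$-th iterate of the scheme, computed with $\dt=t/n$ on the grids through $(x,v)$. Since $p=1$, all iterates are positive, so that all covariances are positive definite. By induction on the steps, $\Phi$ is continuous, with uniform Gaussian decay in $v$, on $[0,1]\times[t_0,T_1]\times\mathbb T\times\mathbb R^3$. Note that $\kappa=0$ is included. By \eqref{err}, $\sup\jv^q|\Phi-f^\kappa|$ becomes arbitrarily small if we take $n$ large and then $\dx,\dv$ small.

Hence the family $f^\kappa$ is bounded in $L^\infty_q$ and locally equicontinuous on the whole of $[0,T_1]$. Along a sequence $\kappa\to0$ it converges locally uniformly to a continuous function $g$, with $0\le g\le C\jv^{-q}$.

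\emph{Step 2: the limit.} By \eqref{ES}, $\cM_\nu(f^\kappa)-f^\kappa\to0$ in the sense of distributions. So $g=\cM_\nu(g)$ wherever its density is positive. There $\sigma[g]=\nu\sigma[g]$, and $g$ is a Maxwellian. Elsewhere $g=0$. Since $g$ is even in $v^2$ and in $v^3$, we conclude that
\begin{equation}\label{press}
\mathcal P:=\int(v^1)^2g\,dv\ge\frac13\int|v|^2g\,dv .
\end{equation}
The $H$-theorem \cite{ALPP} states that $\int(\cM_\nu(f)-f)\log f\,dv\le0$. Since $q>6$, this inequality and the conservation laws pass to the limit by dominated convergence. Thus the total mass and energy of $g$ are conserved, and
\[
\partial_t^2\rho=\partial_x^2\mathcal P,\qquad\partial_t\mathcal H[g]+\partial_x\mathcal F[g]\le0
\]
in the sense of distributions.

\emph{Step 3: finite speed of propagation.} We claim that $g=M_*$ on the trapezoid $|x|\ge1/8+c_1t$, $0\le t\le T_1$. This holds at $t=0$. Suppose that it holds up to a time $t_*<T_1$. By continuity, $W[g]$ stays near $W_*$ on the trapezoid for a short time after $t_*$, and there $|\mathcal F|\le c_1\mathcal H$. The integral of $\mathcal H$ over the sections of the trapezoid is then nonincreasing, and so remains zero. This proves the claim. In particular, $\rho=\mathcal P=1$ for $|x|\ge1/4$.

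\emph{Step 4: the virial identity.} Let $X(t)=\int_{-1/2}^{1/2}x^2\rho\,dx$. The total mass is $1$, so $0\le X\le1/4$. The total energy is $3+\|\chi\|_{L^2}^2$. By Steps 2 and 3,
\[
X''=2\int_{-1/2}^{1/2}(\mathcal P-1)\,dx\ge\frac23\|\chi\|_{L^2}^2 .
\]
Therefore
\[
\frac12\ge X(0)-2X(T_1/2)+X(T_1)\ge\frac16T_1^2\|\chi\|_{L^2}^2>\frac12 .
\]
This contradiction proves part (2).\qed

\end{document}
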